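\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{On smooth integers with three nonzero digits: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bugeaud obtained effective bounds for the $S$-part and for the greatest prime factor of an integer which has at most three nonzero digits in base $b$ and is not a multiple of $b$. His argument depends on the theorems of Matveev and Yu on linear forms in logarithms. We prove his result in full without quoting these theorems or any substitute for them. Apart from the Prime Number Theorem, we need only the pigeonhole principle, partial fractions, norms and traces, and the $p$-adic logarithm.
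\end{abstract}

\maketitle

\section{Introduction and results}

The prime factors of an integer and its digits in a given base are expected to have little to do with each other. In particular, a large integer should not be very simple from both points of view. Senge and Straus \cite{SS} showed in 1973 that the number of nonzero binary digits of $3^n$ tends to infinity with $n$, and Stewart \cite{St} gave an effective rate by means of Baker's theory. More recently, Bugeaud \cite{Bu} studied integers with few nonzero digits whose prime factors are only assumed to be small. This note is concerned with the following question:

\smallskip
{\it How much machinery is needed to prove that an integer with three nonzero digits has a large prime factor?}
\smallskip

For a positive integer $n$ and a finite set $S$ of primes, write $[n]_S$ for the largest divisor of $n$ composed of primes in $S$. Write $P[n]$ for the greatest prime factor of $n$, with $P[1]=1$. Fix an integer $b\ge2$. Let $u_1<u_2<\cdots$ be the positive integers, not multiples of $b$, which have at most three nonzero digits in base $b$. We give a new proof of the main result of \cite{Bu} (Theorem 1.2 in its first arXiv version).

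\begin{theorem}[Bugeaud]\label{main}
For every finite, non-empty set $S$ of primes, there are positive numbers $c$ and $j_0$, effectively computable from $b$ and $S$, such that
\begin{equation}\label{Spart}
[u_j]_S\le u_j^{1-c}\qquad (j\ge j_0).
\end{equation}
For every $\eps>0$, there is a number $j_1$, effectively computable from $b$ and $\eps$, such that
\begin{equation}\label{gpf}
P[u_j]>(1-\eps)\,\log\log u_j\,\frac{\log\log\log u_j}{\log\log\log\log u_j}\qquad (j>j_1).
\end{equation}
\end{theorem}

The proof in \cite{Bu} uses Matveev's estimate for linear forms in complex logarithms \cite{Ma2} or Yu's $p$-adic estimate \cite{Yu3}, according to the position of the middle digit. Bugeaud and Kaneko \cite{BK} extended \eqref{gpf} to any number of digits with the same two tools. Later, Bugeaud \cite{BuZ} found an argument which needs only Matveev's theorem, but which gives $\frac12-\eps$ in place of $1-\eps$. These deductions are short. The difficulty lies in \cite{Ma2} and \cite{Yu3}, which together fill nearly 150 pages. For a fixed set of primes there are other approaches to effective approximation, surveyed in \cite[Section 1]{CDT}. As far as we know, they do not give the dependence on the number of primes which \eqref{gpf} requires.

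Our proof rests on two observations. First, the Archimedean place is not needed: a prime dividing $b$ controls the position of the middle digit, after which each prime of $S$ can be treated separately. Second, a crude $p$-adic estimate (Theorem \ref{padic}) is enough for both steps, and this estimate can be proved from scratch in about two pages. No zero estimate, geometry of numbers or complex analysis enters its proof.

The ideas behind that estimate are classical, and it is weaker than Yu's theorem. The auxiliary function and the extrapolation are Baker's \cite{Ba}, and the use of binomial polynomials is Feldman's \cite{Fe}. The descent by extraction of roots goes back to Baker and Stark \cite{BS}; we iterate it as Waldschmidt \cite{Wa} and Yu \cite{Yu2} do. The use of the pigeonhole principle to obtain a constant which is only exponential in the number of logarithms is due to Matveev \cite{Ma1} and, in the $p$-adic case, to Yu \cite{Yu2}. Bounding one gap and then each prime exponent separately is a device found, for instance, in the work of Pink and Ziegler \cite{PZ}. Our contribution is to arrange these ideas into a short and complete proof of Theorem \ref{main}.

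\section{Auxiliary results from Diophantine approximation}

We write $\lg$ for the logarithm in base $2$ and $v_p$ for the $p$-adic valuation. Thus $v_p(n)\le\lg|n|$ for every nonzero integer $n$. The following estimate is proved in Section 3.

\begin{theorem}\label{padic}
Let $p$ be a prime and $s\ge1$. Let $a_1,\dots,a_s\ge2$ be pairwise coprime integers, none divisible by $p$. Let $r_1,\dots,r_s\ge 0$ and $y,z\ne0$ be integers such that
\[
\xi:=\frac yz\,a_1^{r_1}\cdots a_s^{r_s}\ne\pm1 .
\]
Let the real number $h\ge1$ and the integer $R$ satisfy
\[
2^h\ge\max\{|y|,|z|\},\qquad 2^R\ge3\Bigl(1+\frac{r_1+\dots+r_s}{h}\Bigr).
\]
Then
\[
v_p(\xi-1)<p^{150s}\,(\lg a_1)\cdots(\lg a_s)\,h\,R^2 .
\]
\end{theorem}

We shall use simple forms of Siegel's lemma, of Liouville's inequality and of Hermite interpolation.

\begin{lemma}\label{siegel}
A system of $M\ge 1$ homogeneous linear equations in $N\ge2M$ unknowns, with integer coefficients bounded in absolute value by an integer $A\ge1$, has a nonzero integer solution bounded in absolute value by $NA$.
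\end{lemma}

\begin{proof}
On the $(NA+1)^N$ integer points of $[0,NA]^N$, the system of linear forms takes at most $(N^2A^2+1)^M<(NA+1)^N$ values. Subtract two points giving the same value.
\end{proof}

\begin{lemma}\label{liouville}
Let $\gamma\in\Z_p$ be a nonzero algebraic integer whose complex conjugates all have modulus at most $2^H$, where $H\ge0$. If $\gamma^n$ has degree at most $d$ for some $n\ge1$, then $v_p(\gamma)\le dH$.
\end{lemma}

\begin{proof}
The constant term of the minimal polynomial of $\gamma^n$ is a nonzero integer of modulus at most $2^{ndH}$, and it is divisible by $\gamma^n$ in $\Z_p$.
\end{proof}

\begin{lemma}\label{hermite}
Let $E,J,K$ be positive integers and $N=JK$. Let $t_0,\dots,t_{J-1}$ be an arithmetic progression in $\Z_p$ whose difference is a unit. Let $f=\sum f_nX^n\in\Z_p[[X]]$ satisfy $v_p(f_n)\ge En$ for all $n$, and
\[
v_p\bigl(f^{(\kappa)}(t_j)\bigr)\ge(E+3)N\qquad(0\le j<J,\ 0\le\kappa<K).
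\]
Then $v_p(f(t))\ge EN$ for every $t\in\Z_p$.
\end{lemma}

\begin{proof}
Divide each $X^n$ by the monic polynomial $W=\prod_j(X-t_j)^K$ of degree $N$. This gives $f=Wg+\varphi$, where $\deg\varphi<N$ and the coefficients of $g$ lie in $p^{EN}\Z_p$ and tend to $0$. It suffices to show that $\varphi\in p^{EN}\Z_p[X]$.

Fix $j$ and consider Taylor coefficients at $t_j$ of order $\kappa<K$. Those of $\varphi$ are $f^{(\kappa)}(t_j)/\kappa!$, so they have valuation at least $(E+2)N$. Those of $\prod_{i\ne j}(X-t_i)^{-K}$ lie in $\Delta^{-K-\kappa}\Z_p$, where $\Delta=\prod_{i\ne j}(t_j-t_i)$. Since $v_p(\Delta)=v_p(j!\,(J-1-j)!)\le J$, they have valuation at least $-2N$. Hence all coefficients in the partial fraction decomposition of $\varphi/W$ lie in $p^{EN}\Z_p$. Multiplying by $W$ gives the result.
\end{proof}

Recall that the $p$-adic logarithm is a homomorphism $\log_p:\Z_p^\times\to\Z_p$. For $n\ge2$ it maps $1+p^n\Z_p$ isomorphically onto $p^n\Z_p$, with inverse given by the exponential series. For $x\in1+p^2\Z_p$ and $t\in\Z_p$, we put $x^t=\exp(t\log_p x)$.

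Two features of Theorem \ref{padic} matter for us. The number $R$ depends on the exponents only through their ratio to $h$, which gives the power saving in \eqref{Spart}. The constant is only exponential in $s$, which gives \eqref{gpf}. We obtain the second feature by working with integers congruent to $1$ modulo $p^{120s}$. This costs a factor exponential in $s$, but it lets us take $E$ proportional to $s$ in Lemma \ref{hermite}, which pays for the $s+2$ extrapolations needed at each step of the descent.

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{padic}]
Put $Q=(\lg a_1)\cdots(\lg a_s)$ and $V=v_p(\xi-1)$, and suppose that $V\ge p^{150s}QhR^2$. Then $\xi$ is a $p$-adic unit, so after reducing $y/z$ we may assume that $p\nmid yz$. Let $\ell=2$ if $p$ is odd and $\ell=3$ if $p=2$. Thus $\ell$ is a unit of $\Z_p$, and every $\ell$-th root of unity in $\Q_p$ is rational. Set
\[
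L=\lceil p^{126s}QhR\rceil,\qquad T=7sL .
\]
Our assumption gives
\begin{equation}\label{V}
V\ge 2^{23s}RL\ge1000\,s^2\,3^{s+1}RL .
\end{equation}

\smallskip
\noindent{\it Step 1: the auxiliary functions.}
Let $k_0=\lfloor L/h\rfloor$. There are at least $L^{s+1}/(Qh)$ integer tuples $\omega=(k,\lambda_1,\dots,\lambda_s)$ with $0\le k\le k_0$ and $0\le\lambda_j\le L/\lg a_j$. To each of them attach the point $\mu_\omega=(\mu_1,\dots,\mu_s)$, where $\mu_j=\lambda_j+kr_j$. By the pigeonhole principle, there are a positive integer $g<p^{120s}$ and a set $\Omega$ of at least $L^{s+1}/(p^{120s}Qh)\ge(64L)^sR$ tuples for which the integers
\begin{equation}\label{x}
x_\omega:=g\,y^{k_0-k}z^k\,a_1^{\lambda_1}\cdots a_s^{\lambda_s}
=g\,y^{k_0}\,\xi^{-k}\,a_1^{\mu_1}\cdots a_s^{\mu_s}
\end{equation}
are congruent to $1$ modulo $p^{120s}$. Note that $|\Omega|\le(L+1)^{s+1}\le2^T$ and $|x_\omega|\le2^{(s+2)L}\le2^T$. Since $v_p(\log_p\xi)=V$, taking logarithms in \eqref{x} gives
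\begin{equation}\label{G}
\log_px_\omega\equiv G(\mu_\omega)\pmod{p^V}\qquad(\omega\in\Omega),
\end{equation}
for a polynomial $G\in\Z_p[Y_1,\dots,Y_s]$ of degree at most $1$.

Call $\Phi=\binom{Y_1}{\tau_1}\cdots\binom{Y_s}{\tau_s}$ a \emph{basic polynomial} if its degree $\sum\tau_j$ is at most $T$. There are $\binom{T+s}{s}\le(3(7L+1))^s\le(24L)^s$ of them. For $D\le T$, those of degree at most $D$ span the polynomials of degree at most $D$. With $\beta=1+(r_1+\dots+r_s)/h$ we have $\sum\mu_j\le T\beta$, so $\Phi(\mu_\omega)$ is an integer satisfying
\[
0\le\Phi(\mu_\omega)\le\binom{\sum\mu_j}{\sum\tau_j}\le\beta^T\Bigl(1+\frac1\beta\Bigr)^{T\beta}\le(3\beta)^T\le2^{TR}.
\]

For integers $i\ge0$ and $\rho\ge1$, define
\[
\cN_i(\rho)=\{(1+\ell j)/\ell^i:\ 0\le j<\ell^i\rho\}\subset(0,3\rho].
\]
By Lemma \ref{siegel} with $A=2^{4TR}$, there are integers $c_\omega$, not all zero, with $|c_\omega|\le2^{5TR}$ and
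\[
\sum_{\omega\in\Omega}c_\omega\Phi(\mu_\omega)\,x_\omega^t=0\qquad(\Phi\text{ basic},\ t\in\cN_0(R)).
\]
Fix $\omega_0$ with $c_{\omega_0}\ne0$. For $\Phi\in\Q_p[Y_1,\dots,Y_s]$ and $t\in\Z_p$, put
\[
\Omega_i=\{\omega\in\Omega:\ (x_\omega/x_{\omega_0})^{1/\ell^i}\in\Q\},\qquad
F_{i,\Phi}(t)=\sum_{\omega\in\Omega_i}c_\omega\Phi(\mu_\omega)\,x_\omega^t .
\]
The sets $\Omega=\Omega_0\supset\Omega_1\supset\cdots$ all contain $\omega_0$. Consider the statement
\[
\cH(i,\rho,D):\qquad F_{i,\Phi}\text{ vanishes on }\cN_i(\rho)\text{ whenever }\deg\Phi\le D .
\]
By construction, $\cH(0,R,T)$ holds.

\smallskip
\noindent{\it Step 2: extrapolation and descent.}
Assume $\cH(i,\rho,D)$, where $\ell^i\le T$, $R\le\rho\le3^{s+1}R$ and $D\le T$. Put $\delta=\lfloor L/\ell^i\rfloor$. We claim that
\begin{itemize}
\item[(a)] $\cH(i,3\rho,D-\delta)$ holds;
\item[(b)] if $\rho=3^{s+1}R$, then $\cH(i+1,R,D-\delta)$ holds.
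\end{itemize}

Let $\Phi$ be basic of degree at most $D-\delta$, and write $F=F_{i,\Phi}$. For $0\le\kappa\le\delta$ and $t\in\cN_i(\rho)$, the congruence \eqref{G} gives
\[
F^{(\kappa)}(t)=\sum_{\omega\in\Omega_i}c_\omega\Phi(\mu_\omega)(\log_px_\omega)^\kappa x_\omega^t
\equiv F_{i,\Phi G^\kappa}(t)=0\pmod{p^V}.
\]
As $v_p(\log_px_\omega)\ge120s$ and $v_p(n!)\le n$, the $n$-th Taylor coefficient of $F$ at $0$ has valuation at least $119sn$. We apply Lemma \ref{hermite} with $E=119s$, $J=\ell^i\rho$ and $K=\delta+1$. Here $\rho L\le N\le\rho(L+T)\le8s\rho L$, so $(E+3)N\le V$ by \eqref{V}. We obtain
\begin{equation}\label{small}
v_p(F(t))\ge119s\rho L=17\rho T\qquad(t\in\Z_p).
\end{equation}
On the other hand, for positive $t\in\Z[1/\ell]$, each $x_\omega^t$ is an algebraic integer whose conjugates have modulus $|x_\omega|^t$. Hence $F(t)$ is an algebraic integer whose conjugates have modulus at most $2^{(7R+t)T}$.

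Let $t\in\cN_i(3\rho)$. Then $t\le9\rho$, and $F(t)$ lies in $x_{\omega_0}^t\Q$, so it has a rational power. If $F(t)\ne0$, Lemma \ref{liouville} gives $v_p(F(t))\le16\rho T$, contrary to \eqref{small}. This proves (a).

Now let $\rho=3^{s+1}R$. For $\omega\in\Omega_i$ put $\theta_\omega=(x_\omega/x_{\omega_0})^{1/\ell^{i+1}}$, so that $\theta_\omega^\ell\in\Q$. These numbers generate a subgroup of the torsion-free group $1+p^2\Z_p$. Raising to the power $\ell^{i+1}$ embeds this subgroup in the group generated by $z/y,a_1,\dots,a_s$, so it can be generated by $s+1$ elements. Hence the field $\mathbf K$ generated by the $\theta_\omega$ has degree at most $\ell^{s+1}\le 3^{s+1}$.

Let $t=(1+\ell j)/\ell^{i+1}\in\cN_{i+1}(R)$. Then $t\le3R$, and a power of $F(t)$ lies in $\mathbf K$. If $F(t)\ne0$, Lemma \ref{liouville} gives $v_p(F(t))\le3^{s+1}\cdot10RT=10\rho T$, again contrary to \eqref{small}. Thus
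\[
0=x_{\omega_0}^{-t}F(t)=\sum_{\omega\in\Omega_i}\bigl(c_\omega\Phi(\mu_\omega)\theta_\omega^{\ell j}\bigr)\,\theta_\omega ,
\]
where the coefficients in parentheses are rational. If $\theta_\omega$ is irrational, then $X^\ell-\theta_\omega^\ell$ has no rational root, by our choice of $\ell$. This polynomial is then irreducible, and $\theta_\omega$ has trace $0$. So taking the trace from $\mathbf K$ to $\Q$ removes the terms with $\omega\notin\Omega_{i+1}$ and multiplies the others by $[\mathbf K:\Q]$. Therefore $F_{i+1,\Phi}(t)=0$, which proves (b).

\smallskip
\noindent{\it Step 3: the contradiction.}
Let $I$ be the least integer with $\ell^I>T$. For each $i=0,\dots,I-1$ in turn, apply (a) $s+1$ times and then (b) once. The total loss in degree is at most $(s+2)\sum_iL/\ell^i\le6sL\le T-L$. Hence $\cH(I,R,L)$ holds.

For $\omega\in\Omega_I$, the fraction $x_\omega/x_{\omega_0}$ is the $\ell^I$-th power of a rational number, while its numerator and denominator have modulus at most $2^T<2^{\ell^I}$. So it equals $\pm1$, and by \eqref{x} the number $|\xi|^{-k}a_1^{\mu_1}\cdots a_s^{\mu_s}$ is constant on $\Omega_I$. On this set, $k$ determines $\mu_\omega$ because the $a_j$ are pairwise coprime, and $\mu_\omega$ determines $k$ because $|\xi|\ne1$. Together they determine $\omega$. Thus the points $\mu_\omega$, for $\omega\in\Omega_I$, are distinct, and there are at most $k_0+1\le L+1$ of them.

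Choose a product $\Phi$ of at most $L$ polynomials of degree $1$ which vanishes at all these points except $\mu_{\omega_0}$. Then $F_{I,\Phi}(t)=c_{\omega_0}\Phi(\mu_{\omega_0})x_{\omega_0}^t$ is never zero. This contradicts $\cH(I,R,L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u=u_j\ge b^2$ and write
\[
u=d_3b^m+w,\qquad w=d_2b^n+d_1,
\]
with $m>n\ge1$ and digits $d_1,d_2,d_3$ such that $d_1d_3\ne0$. Let $B>b$ be an integer, and let $M$ be the largest divisor of $u$ which has no prime factor up to $B$. Put
\[
h=\lg(bM),\quad X=\frac{\lg u}{h},\quad R=\lceil\lg(3+3X)\rceil,\quad A=(b^{150}\lg B)^{\pi(B)},
\]
where $\pi(B)\ge2$ is the number of primes up to $B$.

We first bound $n$. As $b\nmid d_1$, some prime $p$ satisfies $v_p(d_1)<v_p(b)$. Then $v_p(u)=v_p(d_1)$ and
\[
v_p(u/d_1-1)\ge nv_p(b)-v_p(d_1)\ge n .
\]
Apply Theorem \ref{padic} to $\xi=u/d_1$, with $y=p^{v_p(d_1)}M$ and $z=d_1$, taking for the $a_i$ the primes up to $B$ other than $p$. The sum of the exponents is at most $\lg u=Xh$, so $n\le AhR^2$. Consequently,
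\begin{equation}\label{gap}
h':=h+n\lg b\le2(\lg b)AhR^2 .
\end{equation}
Note that $w$ and $d_3$ are less than $b^{n+1}\le2^{h'}$, and that $m/h'\le X$.

Next we show that every prime $q\le B$ satisfies
\begin{equation}\label{vq}
v_q(u)\le2B^{150}(\lg b)h'R^2 .
\end{equation}
Suppose that $q\nmid b$, and put $\xi'=-(d_3/w)b^m<-1$. Then $v_q(u)=v_q(w)+v_q(\xi'-1)$ and $v_q(w)\le h'$. So \eqref{vq} follows from Theorem \ref{padic} for the prime $q$, with $s=1$, $a_1=b$, and $h'$ in place of $h$. Suppose now that $q\mid b$. If $v_q(w)<m$, then $v_q(u)=v_q(w)\le h'$. Otherwise $m\le h'$, and $v_q(u)\le(m+1)\lg b\le2h'\lg b$. This proves \eqref{vq}.

Summing over $q$, we get
\[
\lg u=\lg M+\sum_{q\le B}v_q(u)\lg q\le3B^{152}(\lg b)h'R^2 .
\]
Since $6(\lg b)^2\le B^4$, it follows from \eqref{gap} that
\begin{equation}\label{key}
\frac{X}{\lceil\lg(3+3X)\rceil^{4}}\le B^{156}\,(b^{150}\lg B)^{\pi(B)} .
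\end{equation}
Both assertions follow from this inequality. As $u_j\ge j$, it is enough to prove them for $u$ above an effective bound.

For \eqref{Spart}, take $B=\max\{b+1,\max S\}$. By \eqref{key}, we have $X\le X_0$ for a number $X_0$ effectively computable from $b$ and $S$. This means that $bM\ge u^{1/X_0}$. Hence, for $u\ge b^{2X_0}$,
\[
[u]_S\le u/M\le b\,u^{1-1/X_0}\le u^{1-1/(2X_0)} .
\]

For \eqref{gpf}, we may assume that $\eps<1$. Take $B=\max\{b+1,P[u]\}$, so that $M=1$ and $X=(\log u)/\log b$. All limits below are for $u\to\infty$ and are effective. By \eqref{key}, $B$ tends to infinity, so $B=P[u]$ for large $u$. Put $U=\log\log u$. Taking logarithms in \eqref{key} and using the Prime Number Theorem in the effective form $\pi(B)\le(1+o(1))B/\log B$ (see \cite[Theorem 1]{RS}), we find that
\[
U\le(1+o(1))\,\frac{B\log\log B}{\log B}.
\]
The last fraction increases with $B$ for large $B$. If we had $B\le(1-\eps)U\log U/\log\log U$, it would follow that $U\le(1-\eps+o(1))U$, which is false for large $u$. This proves \eqref{gpf}.
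\end{proof}

\section{Additional remarks}

The same argument applies to any fixed number $k\ge3$ of digits. Let $u=d_1b^{n_1}+\dots+d_kb^{n_k}$ with $0=n_1<\dots<n_k$ and $d_1d_k\ne0$, and keep the notation $B,h,X,R,A,p$. Let $w_i$ be the sum of the first $i$ terms and put $h_i=h+n_i\lg b$. Since $v_p(u/w_i-1)\ge n_{i+1}$, Theorem \ref{padic} gives $h_{i+1}\le2(\lg b)Ah_iR^2$ for $1\le i\le k-2$. Using \eqref{vq} with $w=w_{k-1}$ and $h'=h_{k-1}$, we obtain
\[
X\le3B^{152}(\lg b)\,(2A\lg b)^{k-2}R^{2k-2}.
\]
This yields \eqref{Spart}, and \eqref{gpf} with $\frac1{k-2}-\eps$ in place of $1-\eps$, the constants now depending also on $k$. These two statements are \cite[Theorem 1.5]{BuZ} and \cite[Theorem 1.1]{BK}.

Theorem \ref{padic} is short to prove partly because it asks for little. It deals only with rational numbers, one of which occurs with exponent $1$. It has the factor $R^2$ where Yu's theorem has a single logarithm, and the factor $p^{150s}$ where Yu's theorem is essentially linear in $p$. None of these losses affects Theorem \ref{main}. In particular, the dependence on $p$ is harmless because $p\le b$ in our first application and $s=1$ in the second. We have made no attempt to reduce the numerical constants.

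\begin{thebibliography}{99}

\bibitem{Ba} A. Baker, \emph{Linear forms in the logarithms of algebraic numbers}, Mathematika 13 (1966), 204--216.

\bibitem{BS} A. Baker and H. M. Stark, \emph{On a fundamental inequality in number theory}, Ann. of Math. 94 (1971), 190--199.

\bibitem{Bu} Y. Bugeaud, \emph{On the digital representation of integers with bounded prime factors}, Osaka J. Math. 55 (2018), 315--324; arXiv:1609.07926.

\bibitem{BuZ} Y. Bugeaud, \emph{On the Zeckendorf representation of smooth numbers}, arXiv:1909.03863.

\bibitem{BK} Y. Bugeaud and H. Kaneko, \emph{On the digital representation of smooth numbers}, Math. Proc. Cambridge Philos. Soc. 165 (2018), 533--540.

\bibitem{CDT} F. Calegari, V. Dimitrov and Y. Tang, \emph{Arithmetic holonomy bounds and effective Diophantine approximation}, arXiv:2510.04156.

\bibitem{Fe} N. I. Feldman, \emph{Improved estimate for a linear form of the logarithms of algebraic numbers}, Mat. Sb. 77 (1968), 423--436 (in Russian).

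\bibitem{Ma1} E. M. Matveev, \emph{An explicit lower bound for a homogeneous rational linear form in logarithms of algebraic numbers}, Izv. Math. 62 (1998), 723--772.

\bibitem{Ma2} E. M. Matveev, \emph{An explicit lower bound for a homogeneous rational linear form in logarithms of algebraic numbers. II}, Izv. Math. 64 (2000), 1217--1269.

\bibitem{PZ} I. Pink and V. Ziegler, \emph{Effective resolution of Diophantine equations of the form $u_n+u_m=wp_1^{z_1}\cdots p_s^{z_s}$}, arXiv:1604.04720.

\bibitem{RS} J. B. Rosser and L. Schoenfeld, \emph{Approximate formulas for some functions of prime numbers}, Illinois J. Math. 6 (1962), 64--94.

\bibitem{SS} H. G. Senge and E. G. Straus, \emph{PV-numbers and sets of multiplicity}, Period. Math. Hungar. 3 (1973), 93--100.

\bibitem{St} C. L. Stewart, \emph{On the representation of an integer in two different bases}, J. Reine Angew. Math. 319 (1980), 63--72.

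\bibitem{Wa} M. Waldschmidt, \emph{A lower bound for linear forms in logarithms}, Acta Arith. 37 (1980), 257--283.

\bibitem{Yu2} K. Yu, \emph{$p$-adic logarithmic forms and group varieties. II}, Acta Arith. 89 (1999), 337--378.

\bibitem{Yu3} K. Yu, \emph{$p$-adic logarithmic forms and group varieties. III}, Forum Math. 19 (2007), 187--280.

\end{thebibliography}

\end{document}
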